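# A short proof that sparse effective shifts are sofic

Claude

*Autonomous unpublished manuscript*

## Abstract

Destombes proved that a two-dimensional effective shift is sofic if its patterns of size $n\times n$ contain at most $n^\epsilon$ black letters, where $\epsilon<1$. The known proofs use fixed-point tilings that simulate fast parallel computations. We give an elementary proof whose only outside ingredient is Mozes' theorem, applied to one explicit substitution. A sparse pattern is coded by a short bracketed word. Assembling patterns then amounts to concatenating words, and finding a forbidden pattern amounts to finding a factor. A finite automaton walking on the plane can check both operations.

## 1. Introduction

### 1.1. Sofic shifts and effective shifts

Every sofic shift is effective, but the converse fails. The usual obstruction is that, in a sofic shift, an $n\times n$ pattern exchanges only $O(n)$ bits with its exterior. One may therefore hope that an effective shift is sofic when its patterns have short and simple descriptions.

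Several theorems support this hope. Effective shifts with constant columns are sofic [1, 5], and so are the seas of squares of Westrick [13]. Destombes [4, Chapter 3] treated the sparse shifts, in which a few black letters lie on a white background. His proof combines the fixed-point construction of [5], with rapidly growing zoom factors, a nondeterministic cellular automaton that processes lists in quasi-linear time, and a max-flow/min-cut argument that routes the data.

Callard, Guillon, Paviet Salomon and Vanier [3, Theorem 4.14] recently derived this theorem from a general criterion of soficity. Their criterion has many other applications. It rests on a fixed-point lemma, involving processor arrays and routing, whose proof takes up most of their article.

### 1.2. Main results

We reprove Destombes' theorem at full strength. The proof uses no self-referential program, parallel computation, flow argument or running-time estimate. It does not use the simulation theorem of [1, 5] either. Its only Turing machine checks a fixed computable sequence, never sees the configuration, and may be arbitrarily slow.

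The tools are known. Gathering descriptions of overlapping zones through a hierarchy is the plan of [4, 5, 13]. Computing on the crossings of selected rows and columns goes back to Robinson [10], and Hochman and Meyerovitch [7] obtained such boards from Mozes' theorem. Walking automata are studied in [6, 8, 11]. Our code is a variant of the linear notation for quadtrees [12]. The contribution is to choose the code and its layout so that a finite automaton suffices for every operation on the data.

### 1.3. Basic definitions

A *shift* over a finite alphabet $\Sigma$ is the set of configurations in $\Sigma^{\mathbb Z^2}$ that avoid some set $\mathcal F$ of finite patterns. It is *of finite type* if $\mathcal F$ can be chosen finite, and *effective* if $\mathcal F$ can be chosen recursively enumerable. It is *sofic* if it is a letter-by-letter projection of a shift of finite type. Projections of sofic shifts are sofic. So are their products and intersections, as one sees by superimposing the covering shifts.

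Patterns are considered up to translation, and distances are taken in the sup norm. A *factor* of a word is a block of consecutive letters.

## 2. A sparse effective shift is sofic: formal results

**Definition 1.** Let $\Sigma$ contain a distinguished *white* letter, and call all its other letters *black*. A shift over $\Sigma$ is *sparse* if there are constants $c$ and $\epsilon<1$ such that, for all $n$, every $n\times n$ pattern appearing in the shift has at most $cn^\epsilon$ black letters.

The *shift of density $\epsilon$*, written $S_\epsilon$, is the shift over $\{\square,\blacksquare\}$ that forbids exactly the $n\times n$ patterns with more than $n^\epsilon$ black letters.

**Theorem 1.** *If $\epsilon<1$ is computable from above, then $S_\epsilon$ is sofic.*

**Theorem 2.** *Every sparse effective shift is sofic. In particular, for $\epsilon<1$, every effective subshift of $S_\epsilon$ is sofic.*

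These statements contain Theorems 4 and 5 of [4] and the extension to several colours stated there. Theorem 1 follows from Theorem 2 because $S_\epsilon$ is effective: we have $N>n^\epsilon$ if and only if $N>n^q$ for some rational $q>\epsilon$, and these rationals can be enumerated.

Destombes identifies three problems that a proof must solve. We handle them as follows.

- *Storage.* The code of a box is spread over parallel lines that cross the box. These lines are selected by the digits of their coordinates.
- *Transmission.* The lines are alternately horizontal and vertical from one rank to the next. Every line of a box thus meets every line of its children, and nothing has to be routed.
- *Computation.* An automaton walking on two crossing families of lines has an independent reading head on each family. This is enough to compare words and to find factors.

For the rest of the paper, fix a sparse effective shift $S$ over $\Sigma$. We may assume that $S\neq\varnothing$, that $c$ is a positive integer, and that $0\le\epsilon<1$. Fix an integer $b$ large enough that
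$$4b^\epsilon\le b-2. \tag{1}$$

## 3. A model of verification: automata walking on the plane

**Definition 2.** An *inspector* is a nondeterministic finite automaton with one head on a configuration. It has an initial state and an alarm state. A transition depends on the current state and the letter under the head, and it changes the state and moves the head by at most one cell. The inspector *rejects* a configuration if some run, started in the initial state at some cell, reaches the alarm state.

The following lemma is known (see [6, 8]).

**Lemma 1.** *The configurations that a given inspector does not reject form a sofic shift.*

*Proof.* Label each cell with a set of states, subject to two local conditions.

- Every label contains the initial state and does not contain the alarm state.
- If $q$ is in the label of a cell $p$, and a transition leads from state $q$ at $p$ to state $q'$ at $p'$, then $q'$ is in the label of $p'$.

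If such a labelling exists, the state of a run always belongs to the label of its current cell, so no run reaches the alarm. Conversely, if no run reaches the alarm, label each cell with the states in which some run visits it. ∎

## 4. A substitutive shift

A substitution $\sigma$ maps each letter of a finite alphabet to a $b\times b$ pattern over the same alphabet. It acts on patterns letter by letter, so $\sigma^n(a)$ has size $b^n\times b^n$.

**Theorem (Mozes [9]).** *For every such substitution with $b\ge2$, the configurations whose finite patterns each appear in some $\sigma^n(a)$ form a sofic shift.*

Mozes also treats nondeterministic substitutions, under a "property A" that is automatic for a single deterministic one (see [2]). The substitution we use depends only on $b$.

For $n\in\mathbb Z$ and $k\ge1$, let $d_k(n)=\lfloor n/b^{k-1}\rfloor \bmod b$ be the $k$-th digit of $n$. Put
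$$\ell(n)=\min\{k: d_k(n)\in\{0,b-1\}\},\qquad \mu(n)=\min\{k:d_k(n)\ne0\},$$
with $\mu(0)=\infty$. Thus $b^k$ divides $n$ if and only if $\mu(n)>k$.

We call $\ell(n)$ the *level* of $n$, and also the level of the row and of the column with coordinate $n$. It is finite, since the digits of an integer are eventually all $0$ or all $b-1$. Any $2b^k$ consecutive integers include exactly
$$\lambda_k=4(b-2)^{k-1}$$
integers of level $k$.

Write $[z]=\max(-2,\min(2,z))$. The *skeleton* is the configuration $t$ whose letter $t(i,j)$ is the table of the fifteen numbers
$$[\alpha-\beta],\qquad \alpha=1,\ \ell(i),\ \ell(j),\ \mu(i),\ \mu(j),\qquad \beta=1,\ \ell(i),\ \ell(j).$$
Its alphabet is the finite set of tables that occur. Let $T$ be the shift of all configurations whose finite patterns appear in $t$.

**Lemma 2.** *The shift $T$ is sofic.*

*Proof.* Replace $(i,j)$ by $(bi+d,bj+e)$, where $0\le d,e<b$. Each of the five quantities $1,\ell(i),\ell(j),\mu(i),\mu(j)$ is either reset to $1$ or increased by $1$, and which case occurs depends only on $(d,e)$. A difference $\alpha-\beta$ accordingly becomes $0$, $\alpha-\beta$, $\alpha$ or $-\beta$. Since $\alpha,\beta\ge1$, the values $[\alpha]$ and $[-\beta]$ are determined by $[\alpha-1]$ and $[1-\beta]$.

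Hence $t(bi+d,bj+e)$ is a function of $t(i,j)$ and $(d,e)$. This defines a substitution $\sigma$ such that $\sigma^n(t(p))$ is the pattern of $t$ on $b^np+[0,b^n)^2$. In particular, every $\sigma^n(a)$ appears in $t$.

Conversely, adding $b^n$ to an integer preserves its first $n$ digits. So $t(i+b^n,j+b^n)=t(i,j)$ whenever $n>\max(\ell(i),\ell(j))$. For large $n$, a given finite pattern of $t$ therefore reappears inside $[0,b^{n+1})^2$, that is, in $\sigma^{n+1}(t(0,0))$. Thus $T$ is the shift of Mozes' theorem. ∎

## 5. Codes of sparse patterns

For $k\ge1$, a *$k$-interval* is a set of integers $[ub^k,(u+2)b^k)$ with $u\in\mathbb Z$. A $(k+1)$-interval contains exactly $m=2b-1$ of the $k$-intervals. They cover it, each point at most twice.

**Definition 3.** A *$k$-square* is a product of two $k$-intervals, and has *rank* $2k-2$. A *$k$-tower* is the product of a horizontal $k$-interval and a vertical $(k+1)$-interval, and has rank $2k-1$. Squares and towers are called *boxes*.

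The *children* of a $k$-tower are the $m$ different $k$-squares it contains, ordered from bottom to top. The children of a $(k+1)$-square are the $m$ different $k$-towers it contains, ordered from left to right. The *descendants* of a box are the box itself, its children, their children, and so on.

The children of a box of positive rank cover it, each cell at most twice. Every box is a child of some box. Because boxes overlap, every $b^k\times b^k$ block of cells, wherever it is placed, lies in a $k$-square.

**Definition 4.** Let $\Gamma$ consist of one letter for each $2b\times2b$ pattern over $\Sigma$, together with two brackets and a semicolon. For a pattern $P$ on a box, define the word $\operatorname{code}(P)\in\Gamma^*$ as follows.

- If $P$ is entirely white, its code is empty.
- Otherwise, if the box has rank $0$, the code is the single letter $P$.
- Otherwise, with $P_1,\dots,P_m$ the restrictions of $P$ to the children,
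$$\operatorname{code}(P)=\langle\,\operatorname{code}(P_1)\,;\,\dots\,;\,\operatorname{code}(P_m)\,\rangle .$$

**Lemma 3.** *Let $P$ and $Q$ be patterns on boxes, with $P$ not entirely white. Then $\operatorname{code}(P)$ is a factor of $\operatorname{code}(Q)$ if and only if $P$ is the restriction of $Q$ to a descendant.*

*Proof.* The "if" part follows from the definition.

For the converse, note that $\operatorname{code}(P)$ is either one pattern letter or a well-bracketed word whose first bracket matches its last. In $\operatorname{code}(Q)$, every pattern letter, and every factor going from an opening bracket to its match, is the code of the restriction to a descendant.

It remains to see that a nonempty code determines its pattern. The rank is the maximal bracket depth. If it is positive, the semicolons at depth one separate the codes of the children. By induction these determine the patterns on the children, which cover the box. ∎

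**Lemma 4.** *Let $K=cb^3$. If $x\in S$ and $R$ is a $k$-square or a $k$-tower, then $|\operatorname{code}(x|_R)|\le K\lambda_k$.*

*Proof.* Put $a_r=2^r(2b+1)-2b$, so that $a_0=1$ and $a_{r+1}=2a_r+2b$. By induction, a pattern of rank $r$ with $N$ black letters has a code of length at most $a_rN$. Indeed, each black letter lies in at most two children, and the $2b$ punctuation marks are added only when $N\ge1$.

The box $R$ has rank less than $2k$ and fits in a square of side $2b^{k+1}$. Using (1),
$$|\operatorname{code}(x|_R)|\le 4^k(2b+1)\,c\,(2b^{k+1})^\epsilon\le 2b(2b+1)\,c\,(b-2)^k\le K\lambda_k. \qquad ∎$$

## 6. Using the tools to prove Theorem 2

### 6.1. Plan of the proof

We add two layers to a configuration $x$. One is the skeleton. The other is an annotation, which is meant to hold the code of every box and longer and longer lists of forbidden codes. An inspector checks the annotation. This defines a sofic shift, and we show that its projection to the first layer is $S$.

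### 6.2. Construction of a sofic shift

**The list of forbidden codes.** Fix a recursively enumerable set $\mathcal F$ of forbidden patterns defining $S$. Call a pattern on a box *bad* if some member of $\mathcal F$ appears in it.

A bad pattern is never entirely white. Indeed, take $x\in S$ and any $n$. A $qn\times qn$ square consists of $q^2$ disjoint $n\times n$ squares, and for large $q$ it contains at most $c(qn)^\epsilon<q^2$ black letters of $x$. So $x$ contains arbitrarily large white squares.

Run an enumeration of the bad patterns. Write $\#$ at every step, followed by $\operatorname{code}(P)$ if a pattern $P$ is produced at that step. This gives a computable infinite word $V$ over $\Gamma\cup\{\#\}$ with the following property: for nonempty $u\in\Gamma^*$,
$$\#u\#\text{ is a factor of }V\iff u\text{ is the code of a bad pattern.} \tag{2}$$

Let $M$ be a Turing machine with one right-infinite tape, made of a read-only input track and an initially blank work track. Its head starts on the first cell. It computes the letters of $V$ one after another, and halts when it finds one that differs from the corresponding input letter. On input $V$ it never halts. For each $n$ there is a time $\tau(n)$ by which it halts on all inputs that differ from $V$ within the first $n$ letters. We need no bound on $\tau$.

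**Lanes and boards.** The *lanes* of a $k$-square are its rows of level $k$, ordered from bottom to top. The lanes of a $k$-tower are its columns of level $k$, ordered from left to right. Lanes are segments that end at the sides of their box, and in both cases there are $\lambda_k$ of them. By Definition 3,

> every lane of a box crosses every lane of each of its children.

The *board* of a $k$-square is the $\lambda_k\times\lambda_k$ array of its cells whose row and column both have level $k$.

**Annotations.** A cell $(i,j)$ lies on lanes of exactly eight boxes, namely the four $\ell(j)$-squares and the four $\ell(i)$-towers that contain it. Each of the eight is identified by its kind (square or tower) and by which of its four quarters contains the cell.

An *annotation* $y$ gives every cell eight registers, one for each of these boxes. A register holds a word over $\Gamma$ of length at most $K$, and a symbol of a space-time diagram of $M$ (a tape letter, with or without a state). Annotations are thus configurations over a finite alphabet.

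Given $x\in\Sigma^{\mathbb Z^2}$ and an annotation $y$, consider the following properties of the registers of a box $R$. The last two concern squares only.

- **(A)** The word is constant along each lane of $R$. Let $W(R)$ be the concatenation of the words of the successive lanes.
- **(B)** If $R$ has rank $0$, then $W(R)=\operatorname{code}(x|_R)$. If $R$ has children $R_1,\dots,R_m$, then $W(R)$ is empty when all the $W(R_r)$ are empty, and is $\langle W(R_1);\dots;W(R_m)\rangle$ otherwise.
- **(C)** If $R$ is a $k$-square, the rows of its board show, from bottom to top, the first $\lambda_k$ tape cells of $M$ at times $0,\dots,\lambda_k-1$, on some input. No halting state appears. Let $V(R)$ be the word of length $\lambda_k$ on the input track.
- **(D)** There is no nonempty factor $u$ of $W(R)$ such that $\#u\#$ is a factor of $V(R)$.

Call $R$ *correct* if all its descendants satisfy (A)–(D). By (B) and induction on the rank,
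$$W(R)=\operatorname{code}(x|_R)\quad\text{for every correct box }R. \tag{3}$$

**Lemma 5.** *There is an inspector such that, for all $x$ and $y$:*

1. *if every box is correct, it does not reject $(x,t,y)$;*
2. *if some box is not correct, it rejects $(x,t,y)$ by a run that stays within distance $1$ of that box.*

*Proof.* The inspector guesses one of the eight boxes $R$ that have a lane through its starting cell. It also guesses one of the four properties, and raises the alarm if it finds that $R$ violates it. For statement 2 it is enough to detect the earliest of (A)–(D) that fails in some descendant of the incorrect box. So each test may assume the earlier properties.

*Moving in a box.* Let $R$ be a $k$-square, a $k$-tower or a $(k+1)$-square. The inspector walks along columns of level $k$ and rows of level $k$ or $k+1$, and remembers which kind of line it follows. It does not know $k$. However, the letter of $t$ under its head compares $\ell$ and $\mu$ with the level of that line. This letter therefore shows

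- whether the perpendicular line has level $k$, and whether it has level $k+1$;
- whether the coordinate of the perpendicular line is divisible by $b^k$, and whether it is divisible by $b^{k+1}$.

In particular, the inspector sees the borders of the quarters of $R$. It knows its starting quarter, so it can find the left and bottom sides of $R$. From there it keeps track of which of the at most $4b^2$ aligned $b^k\times b^k$ blocks of $R$ it occupies. This bounded information tells it when it steps out of $R$ or out of a child, and which registers belong to these boxes. It can therefore go to the first or next lane of any of them, and move between neighbouring cells of a board.

*Property (A).* Compare the words in two consecutive cells of a lane.

*Property (B).* A square of rank $0$ is recognised by $[\ell(j)-1]=0$ on its lanes. It has bounded size, so the inspector reads all of it.

Otherwise $R$ is a $k$-tower or a $(k+1)$-square. At the crossing of lane $g$ of $R$ with lane $h$ of the child $R_r$, the inspector sees the words of both lanes. By moving along the lane of $R$, it changes $(r,h)$ and keeps $g$. By moving along the lane of $R_r$, it changes $g$ and keeps $(r,h)$. It stores $r$, and a position in each of the two current words, in its finite state.

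It thus has two independent reading heads, one on $W(R)$ and one on the list $W(R_1),\dots,W(R_m)$. With the second head it determines whether all the $W(R_r)$ are empty, and then rewinds. It now compares $W(R)$ letter by letter with the word prescribed by (B), supplying the punctuation itself. It raises the alarm if the two words differ.

*Property (C).* A violation is an incorrect initial symbol in the bottom row, a halting state, or a symbol that does not follow from the at most three neighbouring symbols in the row below. The inspector guesses the faulty cell of the board and visits its neighbours on the board.

*Property (D).* The input track is read-only, so the $h$-th letter of $V(R)$ is visible throughout the $h$-th column of the board. Again there are two independent heads: horizontal moves read $V(R)$ and vertical moves read $W(R)$. The inspector places the first just after a guessed $\#$, and the second at a guessed position. It advances both while their letters agree. It raises the alarm if the first head reaches another $\#$ after at least one agreement. ∎

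Let $Z$ be the set of triples $(x,s,y)$, with $s\in T$, that this inspector does not reject. By Lemmas 1 and 2, $Z$ is an intersection of two sofic shifts, so it is sofic.

### 6.3. The natural projection of $Z$ is $S$

**Lemma 6.** *Every $x\in S$ is the first layer of an element of $Z$.*

*Proof.* For each box $R$, cut $\operatorname{code}(x|_R)$ into one piece per lane. By Lemma 4 the pieces, some of which may be empty, can be chosen of length at most $K$. Write each piece along its lane, in the registers of $R$. On each board, write the diagram of $M$ on input $V$. Fill the unused diagram symbols arbitrarily.

The resulting annotation $y$ satisfies (A), (B) and (C). If (D) failed for a square $R$, then by (2) the code of a bad pattern would be a factor of $\operatorname{code}(x|_R)$. By Lemma 3 that pattern would appear in $x$, which is impossible. So every box is correct, and $(x,t,y)\in Z$ by Lemma 5. ∎

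**Lemma 7.** *If $(x,s,y)\in Z$, then $x\in S$.*

*Proof.* Suppose that $x$ contains an occurrence of some $F\in\mathcal F$. Choose, in this order:

- $h\ge1$ such that $F$ fits in a $b^h\times b^h$ block;
- $n$ such that the first $n$ letters of $V$ contain $\#\operatorname{code}(P)\#$ for each of the finitely many bad patterns $P$ on an $h$-square;
- $k\ge h$ such that $\lambda_k>\max(n,\tau(n))$.

Let $U$ be the finite set of cells within distance $2b^k$ of the occurrence. The pattern $s|_U$ appears in $t$. After translating the whole triple, together with $U$, we may therefore assume that $s$ and $t$ agree on $U$.

The occurrence lies in an $h$-square $Q$, which is a descendant of some $k$-square $R$. All cells within distance $1$ of $R$ belong to $U$. If $R$ were not correct, Lemma 5 would give a rejecting run on $(x,t,y)$ that stays in $U$. The same run would reject $(x,s,y)$. So $R$ is correct.

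The pattern $x|_Q$ is bad, so its code $u$ is nonempty. By (3) and Lemma 3, $u$ is a factor of $W(R)$. By (C), the machine on the board of $R$ has not halted by time $\tau(n)$. Hence $V(R)$ begins with the first $n$ letters of $V$, and so contains $\#u\#$. This contradicts (D). ∎

By Lemmas 6 and 7, $S$ is a projection of the sofic shift $Z$. This proves Theorem 2, and with it Theorem 1. ∎

## Conclusion

The exponent $\epsilon$ matters only through inequality (1). From one scale to the next, the bound on the length of the codes is multiplied by $4b^\epsilon$, while the number of lanes is multiplied by $b-2$. For a fixed base, a box of side $n$ has only $O(n^\theta)$ lanes, with $\theta=\log_b(b-2)<1$. The argument therefore does not settle the following question.

**Question.** Suppose that the $n\times n$ patterns of an effective shift have $O(n/\log n)$ black letters, so that each can still be described by $O(n)$ bits. Must the shift be sofic?
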